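\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.23in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{case}{Case}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}

\begin{document}

\title{Cabling and Smooth Realizations of Line Configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We introduce a method for constructing arrangements of smooth 2-spheres in $\CP^2$ with prescribed incidences, and use it to show that every finite cover of a configuration of complex lines is smoothly realizable. It follows that, for fixed $k$, the number of smoothly realizable $(n_k)$-configurations agrees up to an exponential factor with the number of all $(n_k)$-configurations. For $k\geq5$, almost none of them is realized by complex lines. This answers a question of Aceto, McCoy, and Park. We also prove that the Fano plane is the only connected $(n_3)$-configuration with no smooth realization, and we construct infinitely many smooth line arrangements with only triple points.
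\end{abstract}
\maketitle

\section{Introduction}

Deciding which patterns of points and lines can be drawn in a projective plane is one of the oldest problems of incidence geometry; see \cite{Gru}. An \emph{$(n_k)$-configuration} has $n$ points and $n$ lines, with $k$ points on each line, $k$ lines through each point, and at most one point on any two lines. We assume $k\geq3$ throughout. A \emph{geometric $\C$-realization} represents the lines by complex lines in $\CP^2$. Ruberman and Starkston~\cite{RS} proposed using instead embedded 2-spheres in the class of a line, any two meeting once. Smooth spheres give \emph{smooth $\C$-realizations}, and locally flat spheres give \emph{topological} ones. Precise definitions are in Section~\ref{sec:def}.

Most work on these notions has concerned obstructions. The planes $\mathbb P^2(\mathbb F_q)$ have no topological realization~\cite{RS}, and Golla~\cite{Gol} found congruences for arrangements with odd multiplicities. Aceto and Golla~\cite{AG} proved that $n\geq k^2-5$ in the topological category. Aceto, McCoy, and Park~\cite{AMP} proved that $n\geq k^2$ in the smooth category when $k\geq4$.

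Constructions are scarcer. The smooth realizations in this literature come from complex lines, or from real pseudolines by the complexification theorem of~\cite{RS}, possibly after a perturbation that discards some incidences. It is asked in~\cite{AMP} whether any $(n_k)$-configuration is smoothly but not geometrically realizable. We show that for large $k$ almost every smooth configuration has this property, and that the two known sources account for a vanishing proportion of them. A configuration is \emph{labeled} if its points and its lines are each numbered from $1$ to $n$.

\begin{thm}\label{thm:main}
Fix $k\geq3$.
\begin{enumerate}[\upshape(1)]
\item\label{it:exist} Some $(n_k)$-configuration admits a smooth $\C$-realization but no geometric one.
\item\label{it:count} There is a constant $c>0$ such that, for all large $n$, at least
\[
c^n\,n^{kn}
\]
labeled $(n_k)$-configurations admit a smooth $\C$-realization.
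\item\label{it:rare} If $k\geq5$, the proportion of smoothly realizable labeled $(n_k)$-configurations that are geometrically realizable tends to $0$ as $n\to\infty$. If $k\geq7$, so does the proportion that can be drawn with distinct points and distinct complex lines or real pseudolines, even when additional incidences are allowed.
\end{enumerate}
\end{thm}

There are at most $n^{kn}$ labeled $(n_k)$-configurations in all, so \ref{it:count} is optimal up to the value of $c$. Part~\ref{it:exist} is the easy part. For $k=3$ it can already be deduced by applying~\cite{RS} to a pseudoline realization of the non-geometric $(10_3)$-configuration; see \cite[Chapter~2]{Gru}.

Every smooth realization in this article is in fact \emph{pseudoholomorphic}: its spheres are holomorphic for an almost complex structure tamed by the Fubini--Study form. In particular, they are symplectic. The source of our examples is the following theorem, in which a \emph{cover} of a configuration means a covering space of its point-line incidence graph.

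\begin{thm}\label{thm:cover}
If a configuration admits a geometric or pseudoholomorphic $\C$-realization, then each of its finite covers admits a pseudoholomorphic $\C$-realization.
\end{thm}

Consequently, no obstruction to smooth realizability survives passage to all finite covers. This applies even to finite projective planes.

\begin{cor}\label{cor:virtual}
Every $(n_k)$-configuration has a smoothly realizable cover whose degree depends only on $k$.
\end{cor}

\begin{proof}
Let $G$ be the configuration, and fix a geometric $(m_k)$-configuration $B$ (see Theorem~\ref{thm:BGP}). By K\"onig's theorem, the incidences of $G$ and of $B$ can be colored with $k$ colors so that each color occurs once at every point and every line. Form a configuration whose points and lines are pairs, with one entry from $G$ and one from $B$. Declare $(p,p')$ incident to $(L,L')$ when $p\in L$ and $p'\in L'$ are incidences of the same color. This is a cover of $G$ of degree $m$. It is also a cover of $B$, so Theorem~\ref{thm:cover} applies.
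\end{proof}

For $k=3$ our method settles the realization problem completely. Steinitz showed that a connected $(n_3)$-configuration can be drawn with straight lines if one incidence is given up, although unwanted incidences may appear; see \cite[Section~2.6]{Gru}. In the smooth category neither defect is necessary, with one exception.

\begin{thm}\label{thm:three}
Every connected $(n_3)$-configuration other than the Fano plane admits a pseudoholomorphic $\C$-realization.
\end{thm}

The Fano plane has no topological realization~\cite{RS}. Thus the topological, smooth, and symplectic categories realize the same connected $(n_3)$-configurations.

Our last result concerns arrangements all of whose intersection points are triple. It has been speculated that the only complex ones have $3$ or $9$ lines (a question of Urz\'ua; see~\cite{Gol}), and Golla proved that a topological one has $d\equiv1,3,9,19\pmod{24}$ lines. The next theorem shows that the speculation cannot be proved by smooth or symplectic methods alone.

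\begin{thm}\label{thm:triple}
For every $r\geq1$ there is an arrangement of $3^r$ pseudoholomorphic lines in $\CP^2$ with only triple points.
\end{thm}

The proofs have two steps. The first, in Section~\ref{sec:cables}, is a gluing theorem. We start from a degenerate drawing of a configuration, in which many points and many lines may coincide, and replace each line by a cable of nearby lines. Near each point, the cables cross according to a small affine model. The models at different points of a line prescribe unrelated positions for the strands of its cable. Holomorphic strands could meet such conditions at only two points. Smooth strands can meet them at any number of points, because the configuration space of points in $\C$ is connected. Theorems~\ref{thm:cover} and~\ref{thm:triple} follow at once.

The second step is to find degenerate drawings. For Theorem~\ref{thm:main}, proved in Section~\ref{sec:count}, covering maps supply them. The upper bounds needed for part~\ref{it:rare} are in Appendix~\ref{app}. For Theorem~\ref{thm:three}, proved in Section~\ref{sec:three}, we obtain a drawing from a fixed point of a projectivity in an almost complex plane, and then resolve each way in which it can degenerate.

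Several ingredients are borrowed. Describing symplectic curves as graphs over a line is standard in the theory of braid monodromy~\cite{KK,PS}. The gluing theorem is in the spirit of Viro's patchworking and its pseudoholomorphic version~\cite{IS}, and replacing a multiple point by a small arrangement is a familiar operation on pseudolines. Covers of configurations are studied combinatorially in~\cite{Pe}, and the common cover in Corollary~\ref{cor:virtual} is that of Angluin and Gardiner~\cite{AnG}. Section~\ref{sec:three} uses Steinitz's method of adding elements one at a time, the classical treatment of Castillon's problem by projectivities, and a trick from Lov\'asz's proof of Brooks' theorem~\cite{Lov}.

We do not improve the lower bounds on $n$, and for $k\geq4$ we do not decide whether topological and smooth realizability differ, which is also asked in~\cite{AG,AMP}. Our results suggest two further problems.

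\begin{ques}
For fixed $k\geq4$, is almost every $(n_k)$-configuration smoothly realizable? Does the bound $n=\Omega(k^3)$, which the complex Szemer\'edi--Trotter theorem gives for geometric realizations, hold for smooth ones?
\end{ques}

\section{Configurations and their realizations}\label{sec:def}

It is convenient to allow structures that are not regular.

\begin{defn}
An \emph{incidence structure} $G$ consists of finite sets of points and lines with an incidence relation, such that two distinct lines have at most one common point. We identify $G$ with its incidence graph, which is bipartite and has no 4-cycle. An \emph{$(n_k)$-configuration} is a $k$-regular incidence structure with $n$ points and $n$ lines.
\end{defn}

Adding a double point for each pair of lines with no common point produces a combinatorial line arrangement in the sense of~\cite{RS,AMP}. Thus our configurations are those of~\cite{AMP} whose remaining points are all double.

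Let $J$ be an almost complex structure on $\CP^2$ tamed by the Fubini--Study form. A \emph{$J$-line} is an embedded $J$-holomorphic sphere in the class of a complex line.

\begin{defn}
A \emph{smooth $\C$-realization} of $G$ assigns distinct \emph{marked points} of $\CP^2$ to the points of $G$, and smoothly embedded spheres in the class of a line to the lines of $G$, so that:
\begin{itemize}
\item any two spheres meet in exactly one point, transversely and positively;
\item a marked point lies on a sphere if and only if they are incident in $G$;
\item every unmarked intersection point is a double point.
\end{itemize}
It is \emph{pseudoholomorphic} if the spheres are $J$-lines for some tame $J$. A \emph{geometric $\C$-realization} uses complex lines and is only required to satisfy the first two conditions.
\end{defn}

Omitting the third condition in the geometric case only strengthens our statements. From now on, \emph{realizable} means admitting a pseudoholomorphic $\C$-realization.

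\begin{defn}
A \emph{morphism} $G\to(\CP^2,J)$ sends points to points and lines to $J$-lines, and preserves incidence. It is \emph{injective} if it is injective on points and on lines. It is \emph{locally injective} if it is injective on the points of each line and on the lines through each point.
\end{defn}

We use the same words for other targets, such as $\C^2$ with its affine lines. An injective morphism may create additional incidences. We will need the following two published results.

\begin{thm}[{Gromov \cite{Gro}; see also \cite[Section~7.4]{MS} and \cite{Sik}}]\label{thm:gromov}
Let $J$ be tame. Two distinct points lie on a unique $J$-line. Two distinct $J$-lines meet in exactly one point, transversely and positively. For each point $b$, the $J$-lines through $b$, with $b$ removed, are the fibers of a smooth $\R^2$-bundle $\pi_b\colon\CP^2\smallsetminus\{b\}\to S^2$.
\end{thm}

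In particular, for a suitable orientation of $S^2$, the map $\pi_b$ restricts to an orientation-preserving diffeomorphism on every $J$-line that misses $b$.

\begin{thm}[\cite{BGP}]\label{thm:BGP}
For each $k$ there is an integer $m$ such that, for every $n\geq m$, some $(n_k)$-configuration is realized by real straight lines, and hence geometrically over $\C$.
\end{thm}

\section{Cables}\label{sec:cables}

Identify the complement of a point in $\CP^2$ with the total space of $\mathcal O(1)\to\CP^1$. Over $\C\subset\CP^1$ we use coordinates $(z,y)$, in which the holomorphic sections are the lines $y=az+b$. After a linear change of coordinates, any finite set of points under discussion lies over $\C$.

\begin{defn}
A finite family of smooth sections of $\mathcal O(1)$ is \emph{braided} if the difference of any two of them has exactly one zero, and this zero is transverse and positive.
\end{defn}

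Distinct holomorphic sections form a braided family, and being braided is an open condition in the $C^1$ topology. The next lemma contains all the flexibility that we will use.

\begin{lem}\label{lem:normal}
Let $(f_i)$ be a braided family, and let $z_0\in\C$.
\begin{enumerate}[\upshape(a)]
\item Let $q=(z_0,y_0)$, and assign distinct numbers $a_i\in\C$ to the sections through $q$. These sections can be changed in an arbitrarily small neighborhood of $q$ so that the family stays braided and $f_i=y_0+a_i(z-z_0)$ near $z_0$.
\item Suppose the values $f_i(z_0)$ are distinct, and let $c_i\in\C$ be any distinct numbers. The family can be changed over an arbitrarily small disc about $z_0$ so that it stays braided and $f_i\equiv c_i$ near $z_0$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $w=z-z_0$. Let $\rho=\rho(|w|)\in[0,1]$ be a smooth function that vanishes near $w=0$ and equals $1$ for $|w|\geq\delta$.

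For (a), write $f_i=y_0+u_iw+v_i\bar w+R_i(w)$ with $R_i=O(|w|^2)$. Positivity means that $|u_i-u_j|>|v_i-v_j|$. We may therefore shrink all the $v_i$ linearly to zero without making the difference of two derivatives singular. We may then move $(u_i)$ to $(a_i)$ through tuples of distinct numbers. This gives smooth paths $A_i(t)$ of real-linear maps, with $A_i(0)=a_i$ and $A_i(1)=Df_i(z_0)$, whose pairwise differences are invertible. By compactness, $|(A_i(t)-A_j(t))w|\geq\kappa|w|$ for some $\kappa>0$. Replace $f_i$ by
\[
y_0+A_i(\rho)w+\rho R_i(w).
\]
For small $\delta$, the new sections meet over $\{|w|\leq\delta\}$ only at $q$, where they meet positively. Over this disc they stay within $O(\delta)$ of $q$, so they miss the other sections.

For (b), choose $\delta$ so that no two sections meet over $\{|w|\leq\delta\}$, and replace $f_i(z)$ by $f_i(z_0+\rho w)$. The sections are now distinct constants on a smaller disc. On that disc, interpolate radially between these constants and the $c_i$ along a path of tuples of distinct numbers. No intersection is created.
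\end{proof}

\begin{lem}\label{lem:braided}
\leavevmode
\begin{enumerate}[\upshape(a)]
\item Any finite collection of points and $J$-lines is carried, by a diffeomorphism defined on the complement of a point, to a collection of points and a braided family of sections.
\item If $G$ has an injective morphism to a braided family, or to some $(\CP^2,J)$, then $G$ is realizable.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), choose a point $b$ away from the collection. Since $\mathrm{Diff}^+(\R^2)$ retracts to $SO(2)$, the bundle $\pi_b$ is isomorphic, preserving orientations, to a complex line bundle over $\CP^1$. The $J$-lines become sections, so the degree is $1$. They are braided by Theorem~\ref{thm:gromov}.

For (b), we may assume by (a) that the target is a braided family. Suppose that a section passes through a marked point to which it is not incident, or through an unmarked point on at least three sections. Push it off by a small bump function supported near that point. The new intersections are unmarked double points. After finitely many such steps we have a smooth realization.

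By Lemma~\ref{lem:normal}(a), we may assume that the sections are holomorphic near their intersection points. Now multiply the fiber coordinate by a small constant. The spheres become $C^1$-close to the zero section, and hence symplectic. Along each sphere, choose a compatible complex structure on $T\CP^2$ that preserves the tangent planes and is standard near the intersection points. Such choices exist and extend to $\CP^2$, because the relevant spaces of compatible structures are contractible.
\end{proof}

Now let $\phi\colon G\to(\CP^2,J)$ be an arbitrary morphism. The \emph{cable} of a $J$-line $L$ is the set of lines of $G$ that map to $L$. For a point $q$ in the image, let $G_q$ consist of the points of $G$ that map to $q$ and the lines incident to them.

\begin{defn}\label{def:good}
An image point $q$ is \emph{affine} if there is an injective morphism $G_q\to\C^2$ under which two lines are parallel exactly when they belong to the same cable.

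An image point $q\in L$ is a \emph{crossing of $L$} if $G_q$ has a line $d$ outside the cable of $L$ such that $d$ contains every point of $G_q$, and all other lines of $G_q$ belong to the cable of $L$.

The morphism $\phi$ is \emph{admissible} if each image point can be designated either as an affine point or as a crossing of one line, so that the following holds. For each $L$, let $G^L$ consist of the cable of $L$ and the points of $G$ over the designated crossings of $L$. Then there is an injective morphism $G^L\to\C^2$, with no vertical lines, under which two points have the same first coordinate exactly when they have the same image under $\phi$.
\end{defn}

The last condition is automatic when $L$ has no designated crossing. The following is the main result of this section.

\begin{thm}\label{thm:cabling}
If $G$ has an admissible morphism to some $(\CP^2,J)$, then $G$ is realizable.
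\end{thm}

\begin{proof}
By Lemma~\ref{lem:braided}(a), we may regard the image lines as a braided family $(f_L)$. Write $q=(z_q,y_q)$ for an image point. Below, affine points and crossings are the designated ones, and the dependence of constants on $q$ is suppressed.

First we normalize the $f_L$. If $q$ is affine, choose coordinates $(w,y)$ in its model so that no line is vertical. A line $i$ of $G_q$ in the cable of $L$ then has equation
\[
y=a_Lw+c_i.
\]
The $a_L$ are distinct, and the $c_i$ are distinct within each cable. If $q$ is a crossing of $L$, with $d$ as in Definition~\ref{def:good}, put $a_L=0$, $a_{\phi(d)}=1$, and $c_d=0$. In both cases, Lemma~\ref{lem:normal}(a) lets us assume that
\begin{equation}\label{eq:pattern}
f_L=y_q+a_L(z-z_q)\quad\text{near }z_q
\end{equation}
whenever $a_L$ has been defined at $q$.

Next, for each $L$, we construct a braided family $(s_i)$ indexed by the cable of $L$, with the following properties at the image points $q\in L$.
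\begin{enumerate}[(i)]
\item If $q$ is not a crossing of $L$, then $s_i\equiv c_i$ near $z_q$ for every line $i$ of the cable that belongs to $G_q$.
\item If $q$ is a crossing of $L$, then each $s_i$ has the form $\alpha_i+\beta_i(z-z_q)$ near $z_q$. Moreover, there are distinct numbers $\alpha_p$, indexed by the points $p$ of $G_q$, such that $\alpha_i=\alpha_p$ whenever $p$ is incident to $i$.
\end{enumerate}
The lines in the model of $G^L$ are distinct holomorphic sections $\sigma_i$. The numbers $z_q$ for $q\in L$ are distinct. Choose an orientation-preserving diffeomorphism $\psi$ of $\CP^1$ that is a translation near each $z_q$, as follows. If $q$ is a crossing of $L$, it sends $z_q$ to the common first coordinate of the points over $q$ in the model. Otherwise it sends $z_q$ to a point where the $\sigma_i$ take distinct values. Since $\psi^*\mathcal O(1)\cong\mathcal O(1)$, we can lift $\psi$ to a bundle automorphism, and we can take the lift to be $(z,y)\mapsto(\psi(z),y)$ near each $z_q$. The pullbacks of the $\sigma_i$ form a braided family satisfying (ii), where $\alpha_p$ is the second coordinate of $p$ in the model. Applying Lemma~\ref{lem:normal}(b) at the remaining $z_q$ gives (i).

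For a line $i$ in the cable of $L$, define
\[
F_i=f_L+\eps s_i-\eps^2\sum_q\chi_q\,\alpha_i\beta_i .
\]
Here $q$ runs over the crossings of $L$, and $\chi_q$ is a bump function that equals $1$ near $z_q$ and vanishes near the abscissae of the other image points on $L$. If $i$ and $j$ lie in the cables of distinct lines $L$ and $L'$, then $F_i-F_j\to f_L-f_{L'}$ in $C^1$ as $\eps\to0$. If they lie in the same cable, then $(F_i-F_j)/\eps\to s_i-s_j$ in $C^1$. Hence $(F_i)$ is braided for small $\eps>0$.

It remains to place the points. Let $p$ lie over an affine point $q$, with coordinates $(w_p,y_p)$ in the model. Place it at $(z_q+\eps w_p,\,y_q+\eps y_p)$. If $p$ is incident to a line $i$ in the cable of $L$, then \eqref{eq:pattern} and (i) give
\[
F_i(z_q+\eps w_p)=y_q+\eps(a_Lw_p+c_i)=y_q+\eps y_p.
\]
Now let $p$ lie over a crossing $q$ of $L$. Place it at $(z_q+\eps\alpha_p,\,y_q+\eps\alpha_p)$. This point lies on $F_d$, because $F_d=y_q+(z-z_q)$ near $z_q$. If $p$ is incident to a line $i$ in the cable of $L$, then $\alpha_i=\alpha_p$, so
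\[
F_i(z_q+\eps\alpha_p)=y_q+\eps(\alpha_i+\eps\beta_i\alpha_p)-\eps^2\alpha_i\beta_i=y_q+\eps\alpha_p.
\]
For small $\eps$, distinct points of $G$ receive distinct positions. We have constructed an injective morphism to a braided family, and Lemma~\ref{lem:braided}(b) completes the proof.
\end{proof}

We record two special cases.

\begin{cor}\label{cor:local}
If $G$ has a locally injective morphism to some $(\CP^2,J)$, then $G$ is realizable.
\end{cor}

\begin{proof}
Let $q$ be an image point. Each line of $G_q$ contains exactly one point of $G_q$, and the lines through each point belong to distinct cables. Choose distinct directions in $\C^2$ for the cables, place the points of $G_q$ generically, and draw each line through its point in the direction of its cable. This shows that $q$ is affine, so the morphism is admissible.
\end{proof}

\begin{cor}\label{cor:subst}
Let $\phi\colon G\to(\CP^2,J)$ be a morphism that is injective on lines. If every $G_q$ has an injective morphism to the standard complex plane $\CP^2$, then $G$ is realizable.
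\end{cor}

\begin{proof}
Deleting a generic line gives a model of $G_q$ in $\C^2$ with no parallel lines. Thus every image point is affine.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
The composition of a covering map with a realization is locally injective, so Corollary~\ref{cor:local} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:triple}]
For $N\geq3$, the $3N$ lines of the Fermat arrangement
\[
(x^N-y^N)(y^N-z^N)(z^N-x^N)=0
\]
meet in $N^2$ triple points and three points of multiplicity $N$.

Suppose we have a realizable structure with $3^r$ lines in which any two lines have a common point, and every point has multiplicity $3$ or $3^j$ for some fixed $j\geq2$. Take $N=3^{j-1}$. For each point of multiplicity $3^j$, identify the lines through it with the lines of the Fermat arrangement, and replace the point by the $N^2+3$ Fermat points. In the new structure any two lines have exactly one common point, and the multiplicities are $3$ and $3^{j-1}$. It is realizable by Corollary~\ref{cor:subst}. Starting from $3^r$ concurrent lines, we arrive after $r-1$ steps at an arrangement with only triple points.
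\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:count}

We treat the three parts in order.

\begin{proof}[Proof of \ref{it:exist}]
We first enlarge the Pappus configuration to a $k$-regular structure $B$ with an injective morphism to $\C^2$. Draw the Pappus configuration, and add points to its lines until each line has $k$ points. If some points lie on fewer than $k$ lines, take the disjoint union of the translates of the structure by $0,v,\dots,(k-1)v$ for a generic vector $v$. For each such point $p$, add the line through $p,p+v,\dots,p+(k-1)v$. After at most $k-1$ rounds the structure is $k$-regular.

In the original copy of the Pappus configuration, let $L$ be the line whose existence is the conclusion of Pappus's theorem, and let $p$ be one of its three points. Take two copies of $B$, and replace the incidences $p_1\in L_1$ and $p_2\in L_2$ by $p_1\in L_2$ and $p_2\in L_1$. The result is a double cover of $B$, so it is realizable by Corollary~\ref{cor:local}. In a geometric realization, Pappus's theorem would force $p_1\in L_1$, which is not an incidence.
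\end{proof}

\begin{proof}[Proof of \ref{it:count}]
Let $m$ be as in Theorem~\ref{thm:BGP}. Write $n=Nm+m'$ with $m\leq m'<2m$, and choose geometric configurations $B$ and $B'$ of types $(m_k)$ and $(m'_k)$. For each of the $km$ incidences $e=(p,L)$ of $B$, choose a permutation $\tau_e$ of $\{1,\dots,N\}$. Define a cover of $B$ with vertex set $B\times\{1,\dots,N\}$ by declaring $(p,j)$ incident to $(L,\tau_e(j))$. A cover of a graph without 4-cycles has no 4-cycles. Hence the disjoint union of this cover with $B'$ is an $(n_k)$-configuration, and it is realizable by Corollary~\ref{cor:local}.

Fix a labeling of the vertex set. Distinct choices of permutations then give distinct labeled configurations. For large $n$, their number is
\[
(N!)^{km}\geq\left(\frac Ne\right)^{kmN}\geq\left(\frac n{2em}\right)^{k(n-2m)}\geq c^nn^{kn},
\]
where $c=(3em)^{-k}$.
\end{proof}

\begin{proof}[Proof of \ref{it:rare}]
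Divide the upper bounds of Proposition~\ref{prop:upper} by $c^nn^{kn}$. The first quotient tends to zero if $k>4$. The second does so if $4+k/3<k$, that is, if $k\geq7$. The third does so if we take $\eta<c$.
\end{proof}

\section{Proof of Theorem~\ref{thm:three}}\label{sec:three}

We begin with the pseudoholomorphic form of Steinitz's construction.

\begin{lem}\label{lem:steinitz}
Suppose that an incidence structure $G$ is obtained from a realizable one by adding a vertex of degree at most two. Then $G$ is realizable. In particular, every proper subgraph of a connected $(n_3)$-configuration is realizable.
\end{lem}

\begin{proof}
Realize the smaller structure by $J$-lines. If the new vertex is a point on two lines, place it at their intersection. This intersection is unmarked, because $G$ has no 4-cycle. If the new vertex is a line through two points, use the $J$-line joining them. For the same reason, this is not one of the existing lines. If the degree is smaller, there are infinitely many choices, and we take one that is not already in use. In each case we obtain an injective morphism, and Lemma~\ref{lem:braided}(b) applies.

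Every nonempty proper subgraph of a connected 3-regular graph has a vertex of degree at most two. The last statement follows by induction.
\end{proof}

A \emph{triangle} in an $(n_3)$-configuration is a 6-cycle of its incidence graph. We denote its points by $p_1,p_2,p_3$ and its lines by $\ell_1,\ell_2,\ell_3$, with $\ell_i$ opposite to $p_i$. Let $a_i$ be the third line through $p_i$, and let $b_i$ be the third point on $\ell_i$. Since there are no 4-cycles, the $a_i$ and the $b_i$ are six distinct vertices outside the triangle, and
\begin{equation}\label{eq:ab}
b_i\notin a_j\quad\text{for }i\neq j.
\end{equation}
Call the triangle \emph{tight} if $b_i\in a_i$ for all three indices $i$.

\begin{lem}\label{lem:tight}
If a connected $(n_3)$-configuration contains a triangle and all its triangles are tight, then it is the Fano plane.
\end{lem}

\begin{proof}
Fix a triangle. Let $x_i$ be the point of $a_i$ other than $p_i$ and $b_i$. Let $d_i$ be the line through $b_i$ other than $a_i$ and $\ell_i$. For $\{i,j,l\}=\{1,2,3\}$, the lines $a_i,\ell_i,\ell_j$ form a triangle with points $p_i,b_i,p_l$. Tightness at $p_l$ gives $x_i\in a_l$, and tightness at $b_i$ gives $b_j\in d_i$. Hence $x_1=x_2=x_3$ and $d_1=d_2=d_3$. The seven points $p_i,b_i,x_1$ and the seven lines $\ell_i,a_i,d_1$ therefore form a connected component. The only $(7_3)$-configuration is the Fano plane.
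\end{proof}

\begin{prop}\label{prop:triangle}
A connected $(n_3)$-configuration $G$ with a triangle that is not tight is realizable.
\end{prop}

\begin{proof}
Let $G_0$ be obtained by deleting the six vertices of the triangle, and call its points and lines \emph{old}. Form $G_1$ from $G_0$ by adding an \emph{auxiliary} line through each pair of old points that have no common old line. By Lemma~\ref{lem:steinitz}, we can realize $G_1$ by $J$-lines, and we identify its elements with their images. We will use two consequences:
\begin{itemize}
\item a point of $\CP^2$ on three lines of $G_1$ is old;
\item a $J$-line through two old points belongs to $G_1$, and if it contains three old points it is old.
\end{itemize}

By \eqref{eq:ab} and Theorem~\ref{thm:gromov}, projection from $b_3$, $b_1$, and $b_2$ defines orientation-preserving diffeomorphisms
\[
a_1\longrightarrow a_2\longrightarrow a_3\longrightarrow a_1.
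\]
Their composition is a self-map of a 2-sphere of degree one, so it has a fixed point by the Lefschetz theorem. We obtain points $P_i\in a_i$ and $J$-lines $L_i\ni b_i$ with $P_j\in L_i$ for $j\neq i$. Sending $p_i\mapsto P_i$ and $\ell_i\mapsto L_i$ extends the realization of $G_0$ to a morphism $\phi\colon G\to(\CP^2,J)$.

By Theorem~\ref{thm:cabling}, it suffices to show that $\phi$ is admissible. We distinguish four cases according to the position of the $P_i$. In each case, an image point that we do not mention has a single preimage, and the three lines through that preimage have distinct images. Such a point is affine.

\begin{case}
The points $P_1,P_2,P_3$ coincide.
\end{case}

Their common value $O$ lies on $a_1,a_2,a_3$, so it is old and these are its three lines in $G$. By \eqref{eq:ab}, it is not one of the $b_i$. The line $L_i$ joins $O$ to $b_i$. It equals $a_i$ if $b_i\in a_i$, and it is auxiliary otherwise. Thus the only coincidences among the six lines $a_i,L_i$ are the equalities $L_i=a_i$. There are at most two of these, because the triangle is not tight.

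The structure $G_O$ is the complete quadrangle with vertices $O,p_1,p_2,p_3$, in which $a_i$ and $\ell_i$ are opposite sides. The vertices of a parallelogram, of a generic trapezoid, and of a generic quadrilateral give complete quadrangles with exactly two, one, and no pairs of parallel opposite sides. Hence $O$ is affine. If $b_i\in a_i$, we designate $b_i$ as a crossing of $a_i$. Then $G^{a_i}$ consists of two lines and their common point, so it has the required model.

\begin{case}
Exactly two of the $P_i$ coincide.
\end{case}

After relabeling, $P_1=P_2=s\neq P_3$. Both $L_1$ and $L_2$ join $s$ to $P_3$, so they are the same line $\Lambda$. It contains $b_1$ and $b_2$, so it belongs to $G_1$, and by \eqref{eq:ab} it is none of the $a_i$. The point $s$ lies on $a_1,a_2,\Lambda$, so it is old, and by \eqref{eq:ab} it is none of the $b_i$. Hence $\Lambda$ is old, its points in $G$ are $s,b_1,b_2$, and the lines of $G$ through $s$ are $a_1,a_2,\Lambda$. It follows that $L_3$, which joins $s$ to $b_3$, is auxiliary, and that $P_3=a_3\cap\Lambda$ is not old.

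The structure $G_s$ is a triangle with points $s,p_1,p_2$ and sides $a_1,a_2,\ell_3$, together with the lines $\Lambda,\ell_2,\ell_1$, one through each point. Drawing these last three lines parallel, in a generic direction, shows that $s$ is affine. We designate $b_1,b_2,P_3$ as crossings of $\Lambda$. Then $G^\Lambda$ is the triangle with sides $\Lambda,\ell_1,\ell_2$, and a generic triangle in $\C^2$ is a model.

\begin{case}
The $P_i$ are distinct and lie on one $J$-line $\Lambda$.
\end{case}

Here $L_1=L_2=L_3=\Lambda$. Thus $\Lambda$ is old, and its points in $G$ are $b_1,b_2,b_3$. The point $P_i=a_i\cap\Lambda$ equals $b_i$ if $b_i\in a_i$, and it is not old otherwise. Each $P_i$ is a crossing of $\Lambda$, with $d=a_i$. Each $b_i$ is a crossing of $\Lambda$, with $d$ the line of $G$ through $b_i$ other than $\Lambda$ and $\ell_i$.

The structure $G^\Lambda$ is the complete quadrilateral with sides $\Lambda,\ell_1,\ell_2,\ell_3$, in which $p_i$ and $b_i$ are opposite vertices. We need a model in which $p_i$ and $b_i$ lie on a vertical line exactly when $b_i\in a_i$. This is required for at most two indices. The quadrilateral $xyz(x+y+z)=0$ has diagonals $x+y=0$, $y+z=0$, and $z+x=0$. Any two diagonals meet away from the third and away from the four sides. So there is a point on none of the sides that lies on exactly the prescribed diagonals. Take it as the common point of the vertical lines, and take a generic line through it as the line at infinity. Vertices that are not opposite share a side, so they have distinct first coordinates. This is the required model.

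\begin{case}
The $P_i$ do not lie on one $J$-line.
\end{case}

Now the $L_i$ are distinct and $P_i\notin L_i$. Together with \eqref{eq:ab}, this shows that no $P_j$ equals any $b_i$. If $L_i$ is old, its cable consists of $L_i$ and $\ell_i$, and we designate $b_i$ as a crossing of $L_i$. Then $G^{L_i}$ consists of two lines and their common point.

The three lines through $p_i$ have distinct images, again by \eqref{eq:ab}. So the only remaining points to consider are those $P_i$ that coincide with an old point $x$. In that case $G_{P_i}$ consists of the two points $x$ and $p_i$ on $a_i$, with two further lines through each. The lines through either point belong to distinct cables. Choose distinct directions for the cables, and place $x$ and $p_i$ on a line in the direction of $a_i$. The other four lines are then determined and distinct, so $P_i$ is affine.

\smallskip
Thus $\phi$ is admissible in every case.
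\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
We argue by induction on $n$. Let $G$ be connected and different from the Fano plane. If $G$ contains a triangle, apply Lemma~\ref{lem:tight} and Proposition~\ref{prop:triangle}.

Suppose that $G$ has no triangle. Choose a line $\ell$ and two points $p,q$ on it. Let $G'$ be obtained by identifying $p$ and $q$ to a single point $P$. Since $G$ has no cycle of length four or six, $G'$ is an incidence structure. In $G'$, the point $P$ has degree five, the line $\ell$ has degree two, and all other vertices have degree three. The fiber structure over $P$ consists of two points on a line, with two further lines through each, and this can be drawn with complex lines. By Corollary~\ref{cor:subst}, it therefore suffices to realize $G'$.

Repeatedly delete vertices of degree at most two from $G'$, and let $H$ be what remains. By Lemma~\ref{lem:steinitz}, it suffices to realize $H$, so assume that $H$ is nonempty. Note that $\ell\notin H$. A component of $H$ not containing $P$ would be a proper 3-regular subgraph of the connected graph $G$. Hence $H$ is connected and contains $P$.

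The degree of $P$ in $H$ is three or four. Counting the edges of $H$ from both sides shows that it is divisible by three. Thus $H$ is a connected 3-regular configuration with fewer than $n$ lines. It is not the Fano plane, since the Fano plane with any point deleted still contains a triangle. By induction, $H$ is realizable.
\end{proof}

\appendix

\section{Counting geometric and pseudoline configurations}\label{app}

The following estimates are applications of standard methods of discrete geometry. We include them because Theorem~\ref{thm:main}\ref{it:rare} depends on the exponents.

\begin{prop}\label{prop:upper}
Fix $k\geq3$ and $\eta>0$. For large $n$, the following hold for labeled $(n_k)$-configurations.
\begin{enumerate}[\upshape(a)]
\item At most $(3n)^{4n}$ of them admit a geometric $\C$-realization.
\item At most $C^nn^{(4+k/3)n}$ of them have an injective morphism to the standard complex plane $\CP^2$, where $C$ depends only on $k$.
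\item If $k\geq7$, at most $\eta^nn^{kn}$ of them have an injective morphism to an arrangement of real pseudolines.
\end{enumerate}
\end{prop}

\begin{proof}
In generic affine coordinates, the incidence graph of $n$ points $(x_j,y_j)$ and $n$ lines $y=a_ix+b_i$ records which of the $n^2$ quadratic polynomials $y_j-a_ix_j-b_i$ vanish. By~\cite{RBG}, a family of $M$ polynomials of degree at most $D$ in $v$ variables has at most $\binom{MD+v}{v}$ vanishing patterns. So there are at most $\binom{2n^2+4n}{4n}\leq(3n)^{4n}$ such graphs, which proves (a).

By the complex Szemer\'edi--Trotter theorem~\cite{Toth,Zahl}, if the points and lines are distinct, such a graph has $O(n^{4/3})$ edges. It therefore has at most $C_1^nn^{kn/3}$ subgraphs with $kn$ edges, for some $C_1=C_1(k)$. This proves (b).

For (c) we use Clarkson's sampling argument~\cite{Cl}. Represent the arrangement by a wiring diagram~\cite{Goo}. The pseudolines are then graphs of functions that traverse a rectangle from left to right, any two crossing exactly once. After a local perturbation, each marked point lies only on its $k$ prescribed pseudolines, all other crossings are double, and distinct crossings have distinct abscissae.

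Fix a large integer $s$, independent of $n$, and put $\delta=7(\log s)/s$. Choose $s$ pseudolines independently at random. Through each of their crossings, draw a vertical wall up and down to the next chosen pseudoline or to the boundary. This cuts the rectangle into at most $2s^2$ cells. A cell is specified by at most six chosen pseudolines: its top, its bottom, and two for each wall. A region specified in this way is a cell only if no other chosen pseudoline meets its interior. Hence the expected number of cells whose interior meets more than $\delta n$ pseudolines is at most
\[
(s+1)^6(1-\delta)^{s-6}<1.
\]
Fix a choice for which there is no such cell. At most $ks$ marked points lie on a chosen pseudoline; call them exceptional. Every other marked point is interior to a cell.

The cells have at most $M=8s^2$ corners, and at most $kM$ pseudolines pass through a corner. Any other pseudoline crosses the top and the bottom of a cell at most once each. Therefore the set of cells that it meets is determined by the set of corners below it. These sets of corners do not shatter any triple. This is clear if two of the corners have the same abscissa, and otherwise the two alternating patterns would force two pseudolines to cross twice. By the Sauer--Shelah lemma there are at most $M^2$ such sets. Thus, for large $s$, the pseudolines fall into at most $2M^2$ classes, where members of a class meet the interiors of the same cells.

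The configuration is now determined by the following data:
\begin{itemize}
\item the table of which classes meet which cells, with a number of possibilities independent of $n$;
\item the class of each line;
\item for each point, its cell or the fact that it is exceptional;
\item for each point, its $k$ lines, with at most $(\delta n)^k$ possibilities, or $n^k$ if it is exceptional.
\end{itemize}
The number of configurations is therefore at most
\[
C_2\bigl(2M^2(2s^2+1)\,\delta^k\bigr)^n\,n^{kn},
\]
where $C_2$ depends only on $k$ and $s$. The quantity in parentheses is $O\bigl(s^{6-k}(\log s)^k\bigr)$. For $k\geq7$ it is smaller than $\eta$ once $s$ is large, which proves (c).
\end{proof}

\end{document}
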